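# Deconfining Phase Transition under Real Rotation: An Analytic Solution of the SU(N) Matrix Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the matrix model for a gluon plasma that rotates with a real angular velocity $\Omega$ in a cylinder of radius $\mathcal R$. Its deconfining temperature $T_c$ has so far been obtained numerically, for two and three colors. For every $SU(N)$ and every causal $\Omega$, we show that the local potential equals the static one with a rescaled temperature and a shifted gluon mass $M$, plus a wall term that is exponentially small at the vacua involved in the transition. At a distance $\rho$ from the axis of a wide cylinder this gives

$$\frac{T_c^2}{T_d^2}=1-v^2-\frac{2\Omega^2}{3M^2}\,\frac{3-2v^2}{1-v^2},\qquad v=\Omega\rho,$$

where $T_d$ is the static infinite-volume value. The formula contains the Tolman-Ehrenfest law and all power corrections to it. For arbitrary radius we prove $T_c<T_d$, for all $N$ at $\Omega=0$ and for $SU(2)$ at every $\Omega$. On the axis of a thin cylinder, $T_c$ decreases with $\Omega$ for $N\le4$ but increases for every $N\ge5$, even with a constant mass. In this limit $SU(3)$ responds exponentially more weakly than $SU(2)$, which provides a mechanism for a numerical observation that had been left unexplained.

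## I. Introduction

The polarization of hyperons shows that non-central heavy-ion collisions create matter with a large vorticity [1]. How rotation affects deconfinement is still debated. By the Tolman-Ehrenfest law [2], the outer layers of a rigidly rotating system are hotter than its core, and several models accordingly predict a reduced transition temperature [3,4]. Lattice simulations continued from imaginary angular velocity mostly find the opposite [5,6]. Since causality requires a wall, any such comparison has to separate rotational effects from finite-size effects.

The matrix model of Refs. [7,8] describes deconfinement through the eigenvalues of the thermal Wilson line. Du, He, Guo, Huang and Wang [9] recently extended it to real rotation in a Dirichlet cylinder. They evaluated it numerically for $SU(2)$ and $SU(3)$, mainly at $\mathcal R=1/T_d$, because the mode sums converge slowly at larger radii. For a constant mass they found that $T_c$ lies below $T_d$ and falls with both $\Omega$ and $\rho$. They also observed that rotation barely changes $T_c$ on the axis for $SU(3)$, unlike $SU(2)$, and left the reason open.

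The available analytic results concern unbounded space or the strict large-radius limit. Chen, Fukushima and Shimada [10] computed the perturbative potential for imaginary rotation without a wall, and noted that a closed expression is lost once the wall is introduced. For free scalar fields, polynomial expressions for real rotation were extracted from such sums by analytic distillation [11], and bounded and unbounded systems were compared numerically [12]. For uniform acceleration, a correction proportional to the second Bernoulli polynomial was obtained in Ref. [13]. Closest to our work, Zhang and Huang [14] showed that for $\mathcal R\to\infty$ at fixed $\Omega\mathcal R$ the perturbative potential is multiplied by a Tolman-Ehrenfest factor. The spin-rotation coupling disappears in that limit.

In this work we keep the wall, the spin coupling and the non-perturbative term. We determine $T_c$ to all orders in $1/\mathcal R$ for any number of colors, with an exponential bound on the remainder. We also prove inequalities valid at every radius and analyze the thin-cylinder limit.

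In Sec. II we review the model. In Sec. III we derive its closed form. In Sec. IV we study the transition in wide, arbitrary and thin cylinders. Section V contains a summary and the limitations of our results.

## II. Review of the matrix model

The Wilson line is $L={\rm diag}(e^{2\pi i q^a})$. We restrict $q$ to the simplex $q^1\ge\dots\ge q^N\ge q^1-1$, $\sum_aq^a=0$, and write $q^{ab}=q^a-q^b$ and $u_s={\rm Tr}\,L^s$. After a shift of the angular quantum number, the potential in Eq. (36) of Ref. [9] reads

$$\mathcal F(q)=\sum_{s=1}^\infty\big(|u_s|^2-1\big)f(s\beta),\qquad f=M^2f_0-f_1, \tag{1}$$

with $\beta=1/T$ and

$$\begin{aligned}
f_0(t)&=\frac{\cosh\Omega t}{\pi}\sum_{m,l}\psi_{ml}\cosh(m\Omega t)\,K_0(kt),\\
f_1(t)&=\frac{\cosh\Omega t}{\pi}\sum_{m,l}\psi_{ml}\cosh(m\Omega t)\,\frac{2k}{t}K_1(kt).
\end{aligned}\tag{2}$$

Here $k=\kappa_{m,l}/\mathcal R$, where $\kappa_{m,l}$ is the $l$th positive zero of $J_m$. The weight $\psi_{ml}=J_m^2(k\rho)/[\pi\mathcal R^2J_{m+1}^2(\kappa_{m,l})]$ is the squared normalized Dirichlet mode of the disk. The factor $\cosh\Omega t$ comes from the gluon spin. The bulk-averaged model follows from $\psi_{ml}\to1/(\pi\mathcal R^2)$.

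The confining vacuum $q_c$ has equally spaced eigenvalues. There $|u_s|=N$ if $N$ divides $s$, and $u_s=0$ otherwise. With $\Delta_s=|u_s(q)|^2-|u_s(q_c)|^2$, we have

$$\mathcal F(q)-\mathcal F(q_c)=M^2D_0-D_1,\qquad D_i=\sum_{s\ge1}\Delta_s f_i(s\beta). \tag{3}$$

We call the system confined if $q_c$ is a global minimum, and define $T_c$ as the highest temperature at which this holds. No ansatz for the eigenvalues is made. Below, $C$ and $c$ denote positive constants whose values may change from line to line.

Let $\delta=q-q_c$. Any sum $\sum_{a\ne b}W(q^{ab})$, with $W$ even, periodic and smooth away from the integers, is stationary at $q_c$, because the forces on each eigenvalue cancel. This gives the first of the bounds

$$|\Delta_s|\le Cs^2|\delta|^2,\qquad \sum_{s=1}^{N-1}|u_s|^2\ge c|\delta|^2 . \tag{4}$$

For the second, Newton's identities show that $u_1,\dots,u_{N-1}$ vanish together only at $q_c$. Near that point,

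$$u_s=2\pi i s\sum_ae^{2\pi isq_c^a}\delta^a+O(|\delta|^2),\qquad 1\le s<N. \tag{5}$$

This discrete Fourier transform is injective on traceless $\delta$, and the bound follows by compactness.

For a static system in infinite volume [7], Eq. (3) becomes $M^2T^2V_2-T^4V_4$, where

$$\begin{aligned}
V_2&=\frac12\sum_{a\ne b}\big[B_2(q^{ab})-B_2(q_c^{ab})\big]=N|\delta|^2,\\
V_4&=-\frac{2\pi^2}{3}\sum_{a\ne b}\big[B_4(q^{ab})-B_4(q_c^{ab})\big],
\end{aligned}\tag{6}$$

and $B_n$ are the periodic Bernoulli polynomials. The ratio $V_4/V_2$ is bounded, and the static transition temperature is fixed by

$$M^2=c_NT_d^2,\qquad c_N=\sup_{q\ne q_c}V_4/V_2. \tag{7}$$

We also need the smallest gap between eigenvalues, $g(q)=\min_{a\ne b}\|q^{ab}\|$, where $\|x\|$ is the distance from $x$ to the nearest integer. It is concave on the simplex and maximal at $q_c$. Let $g_N$ be its minimum over the compact set of static vacua at $T_d$.

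This number is positive. If two eigenvalues coincide, split them by $\pm\epsilon$ and average the potential over the sign of $\epsilon$. The cusp $B_2(x)=\frac16-|x|+x^2$ lowers the average at order $|\epsilon|$, while all other terms are $O(\epsilon^2)$. Such a configuration is therefore not a minimum.

For $N=2$, setting $q^{12}=\frac12+\xi$ gives $V_4/V_2=\frac{2\pi^2}{3}(1-2\xi^2)$. For $N=3$, write the three gaps as $\frac13+\xi_i$. Then

$$V_2=\sum_i\xi_i^2,\qquad V_4=\frac{4\pi^2}{3}\Big(\frac13V_2+\frac23\sum_i\xi_i^3-\frac12V_2^2\Big).$$

At fixed $V_2$ the cubic term is largest for $(2\xi,-\xi,-\xi)$ with $\xi>0$, and the ratio then peaks at $\xi=1/9$. We recover the known values of $c_N$, together with the gaps:

$$c_2=\frac{2\pi^2}{3},\quad g_2=\frac12;\qquad c_3=\frac{40\pi^2}{81},\quad g_3=\frac29 . \tag{8}$$

## III. The closed form of the matrix model under real rotation

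We evaluate Eq. (1) by continuing $f$ to complex $t$. Imaginary $t$ corresponds to real time, and a signal needs at least a time $2d$, with $d=\mathcal R-\rho$, to reach the wall and return. This suggests that the wall produces no singularity for $|{\rm Im}\,t|<2d$, which we now prove.

Fix $0<r<1$ and $0<\eta<1$, and set $y=2(1-\eta)d$. We use units $\mathcal R=1$. All estimates are uniform in $0\le\rho\le r$ and $0\le\Omega\le1$.

Consider first ${\rm Re}\,t>0$. The Bessel zeros obey $\kappa_{m,l}>|m|+(l-\frac14)\pi$ and $\kappa_{m,1}>|m|+1.85|m|^{1/3}$ [15], so that

$$\kappa_{m,l}-|m|-1\ge c\,(l+|m|^{1/3}).$$

The Dirichlet heat kernel is bounded by the free one, $\sum\psi_{ml}e^{-\tau k^2}\le1/(4\pi\tau)$, which gives $\psi_{ml}\le Ck^2$. Since $|K_n(z)|\le K_n({\rm Re}\,z)$, the sums (2) are holomorphic for ${\rm Re}\,t>0$. They are $O(e^{-c\,{\rm Re}\,t})$ when ${\rm Re}\,t$ is bounded away from zero.

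To cross the imaginary axis, introduce

$$G(t,\theta)=\frac1{2\pi}\sum_{m,l}\psi_{ml}e^{im\theta}K_0(kt).$$

This is the Dirichlet Green function of the four-dimensional Laplacian between two points at radius $\rho$. Its standard splitting into free and reflected parts (see, e.g., Ref. [16]) is

$$\begin{aligned}
G&=\frac{1}{4\pi^2[t^2+4\rho^2\sin^2(\theta/2)]}-H(t,\theta),\\
H&=\frac1{4\pi^2}\sum_me^{im\theta}\int_0^\infty d\lambda\,\lambda J_0(\lambda t)\,I_m^2(\lambda\rho)\frac{K_m(\lambda)}{I_m(\lambda)}.
\end{aligned}\tag{9}$$

It is obtained by expanding the free kernel in products $I_mK_m$ and subtracting the regular solution that cancels it on the wall.

The power series of $I_m$ gives $I_m(\lambda\rho)/I_m(\lambda)\le r^{|m|}$. Moreover, $I_m/I_0$ is increasing, since $[x(I_m'I_0-I_mI_0')]'=m^2I_mI_0/x$. Hence

$$\frac{I_m(\lambda\rho)}{I_m(\lambda)}\le\frac{I_0(\lambda\rho)}{I_0(\lambda)}\le C\sqrt{1+\lambda}\,e^{-\lambda d},$$

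and

$$I_m(\lambda)K_m(\lambda)=\int_\lambda^\infty\frac{dx}{x}\frac{I_m^2(\lambda)}{I_m^2(x)}\le I_0(\lambda)K_0(\lambda).$$

Using the two bounds on the ratio with exponents $\eta$ and $2-\eta$, we find

$$I_m^2(\lambda\rho)\frac{K_m(\lambda)}{I_m(\lambda)}\le C(1+\lambda)(1+|\ln\lambda|)\,r^{\eta|m|}e^{-(2-\eta)\lambda d}. \tag{10}$$

Because $|J_0(\lambda t)|\le e^{\lambda|{\rm Im}\,t|}$, the function $H$ is holomorphic and bounded in a neighborhood of $|{\rm Im}\,t|\le y$, $|{\rm Im}\,\theta|\le\frac\eta2\ln(1/r)$. It is even in each variable, so $t^{-1}\partial_tH$ has the same properties.

For small $t>0$, both sides of Eq. (9) can be continued to $\theta=i\Omega t$. This gives

$$\begin{aligned}
f_0&=\cosh(\Omega t)\Big[\frac1{2\pi^2\sigma}-2H\Big],\\
f_1&=\cosh(\Omega t)\Big[\frac2{\pi^2\sigma^2}+\frac4t\partial_tH\Big],
\end{aligned}\qquad \sigma=t^2-4\rho^2\sinh^2\frac{\Omega t}2, \tag{11}$$

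where $\partial_t$ acts at fixed $\theta$. The $\sigma^{-2}$ term is the continuation of the unbounded kernel of Ref. [10].

Since $|\sinh z/z|\le\cosh({\rm Re}\,z)$ and $v\le r<1$, the function $\sigma/t^2$ stays away from zero when $|{\rm Re}\,t|$ is small. Equation (11) therefore continues $f_0$ and $f_1$ through a thin rectangle around the imaginary axis. We conclude that both are even and meromorphic in the strip $|{\rm Im}\,t|\le y$, decay exponentially along it, and have their only pole at $t=0$.

With $\gamma=(1-v^2)^{-1/2}$ we have $\sigma=t^2/\gamma^2-v^2\Omega^2t^4/12+O(t^6)$. The principal parts are then

$$p_0=\frac{\gamma^2}{2\pi^2t^2},\qquad p_1=\frac{2\gamma^4}{\pi^2t^4}+\Xi\,p_0,\qquad \Xi=2\gamma^2\Omega^2+\frac23\gamma^4v^2\Omega^2 . \tag{12}$$

The first term of $\Xi$ is due to the spin and the second to the curvature of the orbit.

The differences $h_i=f_i-p_i$ are holomorphic in the strip and decay as $t^{-2}$. For $\omega\ge0$ their Fourier transforms are

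$$\hat h_i(\omega)=\int_{\mathbb R+iy}dt\,e^{i\omega t}h_i(t)=\int_{\mathbb R+iy}dt\,e^{i\omega t}f_i(t). \tag{13}$$

The integral of $p_i$ vanishes on closing the contour upward. Since $f_i$ decays exponentially, $\hat h_i$ and each of its derivatives are $O(e^{-y\omega})$ for $\omega>0$. Poisson summation yields

$$\sum_{s\ge1}\cos(2\pi sx)\,h_i(s\beta)=W_i(x)-\frac{h_i(0)}2,\qquad W_i(x)=\frac T2\sum_{n\in\mathbb Z}\hat h_i(2\pi T|n+x|). \tag{14}$$

The principal parts are summed using $\sum_s\cos(2\pi sx)/s^2=\pi^2B_2(x)$ and $\sum_s\cos(2\pi sx)/s^4=-\pi^4B_4(x)/3$. Up to a $q$-independent term, we arrive at the exact representation

$$\boxed{\;\mathcal F=\sum_{a\ne b}\Big[\frac{2\pi^2}3(\gamma T)^4B_4+\frac{M^2-\Xi}{2}(\gamma T)^2B_2+M^2W_0-W_1\Big](q^{ab}).\;} \tag{15}$$

Restoring $\mathcal R$, the wall terms satisfy

$$|W_0^{(j)}(x)|+\mathcal R^2|W_1^{(j)}(x)|\le C\,\frac T{\mathcal R}\,(\mathcal RT)^j\,e^{-2\pi yT\|x\|} \tag{16}$$

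for $\mathcal RT\ge1$ and $0<x<1$. The constant depends only on $r$, $\eta$ and the order $j$ of the derivative. For $j=0$ the bound extends to the endpoints by continuity.

Rotation thus acts through the replacements $T\to\gamma T$ and $M^2\to M^2-\Xi$. The wall is screened by the lowest Matsubara frequency of the off-diagonal gluons, $2\pi Tg(q)$.

## IV. The deconfining phase transition under real rotation

### A. The case of a wide cylinder

The wall terms are not exponentially small when eigenvalues nearly coincide, so we have to show that such configurations do not affect the transition. By Eq. (15),

$$D_0=(\gamma T)^2(V_2+E_0),\qquad D_1=(\gamma T)^2(\gamma^2T^2V_4+\Xi V_2+E_1),$$

where $E_i=(\gamma T)^{-2}\sum_{a\ne b}[W_i(q^{ab})-W_i(q_c^{ab})]$. Define $\mathcal E(q)=(|E_0|+\mathcal R^2|E_1|)/V_2$. Then

$$\mathcal E(q)\le C\mathcal RT\,e^{-2\pi yTg(q)},\qquad \mathcal E(q)\le\frac C{\mathcal RT}. \tag{17}$$

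The first bound is Taylor's formula combined with Eq. (16) for $j=2$. Indeed, $E_i$ and its gradient vanish at $q_c$, and $g\ge g(q)$ along the segment from $q_c$ to $q$. The second bound follows from the first if $g(q)\ge1/(2N)$. Otherwise $V_2\ge c$, and it follows from Eq. (16) for $j=0$.

For large $\mathcal RT$ we therefore have $D_0>0$ for all $q\ne q_c$, and

$$\frac{D_1}{D_0}=\gamma^2T^2\frac{V_4}{V_2}+\Xi+O\big(T^2\mathcal E(q)\big). \tag{18}$$

The system is confined exactly when $M^2\ge M_c^2(T)\equiv\sup_qD_1/D_0$.

On the compact set $g\le(1-\eta)g_N$, the maximum of $V_4/V_2$ is strictly below $c_N$, by the definition of $g_N$. The second bound in Eq. (17) excludes this set from the supremum when $\mathcal RT$ is large. On its complement the first bound is exponentially small. Absorbing the power of $\mathcal RT$ by redefining the arbitrary $\eta$, we obtain

$$M_c^2(T)=c_N\gamma^2T^2+\Xi+O\big(T^2e^{-4\pi(1-\eta)g_NTd}\big). \tag{19}$$

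#### 1. Constant mass

Let $T_*$ solve $M^2=c_N\gamma^2T_*^2+\Xi$. Since $\Xi\le C/\mathcal R^2$, it is comparable to $T_d$ when $\mathcal RT_d$ is large. By Eq. (19), for all $T\ge C/\mathcal R$ the sign of $M^2-M_c^2(T)$ is that of $T_*-T$, except in an exponentially narrow interval around $T_*$. This proves our main result:

$$\boxed{\;\begin{aligned}
T_c&=T_*\Big[1+O\big(e^{-4\pi(1-\eta)g_NT_*(\mathcal R-\rho)}\big)\Big],\\
\frac{T_*^2}{T_d^2}&=1-v^2-\frac{2\Omega^2}{3M^2}\,\frac{3-2v^2}{1-v^2}.
\end{aligned}\;} \tag{20}$$

It holds for every $N\ge2$ and $0<\eta<1$ once $\mathcal RT_d$ is large enough, uniformly in $\rho\le r\mathcal R$ and $\Omega\mathcal R<1$. The constants depend only on $N$, $r$ and $\eta$. The rate $4\pi g_N$ equals $2\pi$ for $SU(2)$ and $8\pi/9$ for $SU(3)$.

The term $1-v^2$ is the Tolman-Ehrenfest law, in line with the limit studied in Ref. [14]. Equation (20) shows that the expansion of $T_c^2$ in $1/\mathcal R$, at fixed $\Omega\mathcal R$ and $\rho/\mathcal R$, has exactly one further term. That term is negative and depends on $N$ only through $M^2=c_NT_d^2$. For $\Omega>0$, $T_*$ decreases strictly with both $\Omega$ and $\rho$. Two special cases are

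$$\frac{T_*}{T_d}=1-\Big(\frac{\rho^2}2+\frac1{M^2}\Big)\Omega^2+O(\Omega^4),\qquad \frac{T_*(\rho=0)}{T_d}=\sqrt{1-\frac{2\Omega^2}{M^2}}. \tag{21}$$

The first gives the wide-cylinder coefficient of the quadratic law fitted in Ref. [9]. The second shows that, at equal $\Omega/T_d$, the leading relative shift on the axis is larger for $SU(3)$ than for $SU(2)$, by the factor $c_2/c_3=27/20$. The weak $SU(3)$ response found at $\mathcal R=1/T_d$ is therefore a finite-size effect.

#### 2. A mass that depends on $\Omega$

Equation (19) does not contain $M$, so it also applies to any $M(\Omega)$ for which $\mathcal RM(\Omega)$ is large:

$$c_NT_*^2=M^2(\Omega)(1-v^2)-\frac{2\Omega^2}3\,\frac{3-2v^2}{1-v^2}. \tag{22}$$

Reference [9] uses $M(\Omega)=(1+\alpha\Omega)M$ with $\alpha>0$. Then $T_*$ initially rises linearly in $\Omega$, so a purely quadratic fit must fail. At fixed $\rho/\mathcal R>0$ its maximum lies at $\Omega\simeq\alpha/\rho^2$, to leading order in $1/\mathcal R$.

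The right-hand side of Eq. (22) decreases with $\rho$ for every function $M(\Omega)$. No such choice can reproduce, in a wide cylinder, the rise of $T_c$ with $\rho$ inferred from the lattice [6].

### B. The case of an arbitrary radius

We now prove $T_c<T_d$ for all $N$ at $\Omega=0$, and for $N=2$ at all $\Omega\mathcal R<1$. Both statements hold for every $\mathcal R$, at every $\rho<\mathcal R$, and also for the bulk-averaged model.

#### 1. $SU(N)$ without rotation

Write $\sum\psi_{ml}e^{-\tau k^2}=P(\tau)/(4\pi\tau)$. By the Feynman-Kac formula, $P(\tau)$ is the probability that a Brownian loop of duration $\tau$, based at the observation point, stays in the disk. Increasing $\tau$ dilates the loop about its base point, and the disk is convex, so $P$ is non-increasing. It is analytic and non-constant, hence strictly decreasing. The same holds for its average over the disk.

Using $K_0(kt)=\frac12\int_0^\infty d\tau\,\tau^{-1}e^{-\tau k^2-t^2/4\tau}$, we obtain

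$$\mathcal F(q)-\mathcal F(q_c)=\int_0^\infty\frac{d\tau}{8\pi^2\tau^2}P(\tau)\Big(M^2-\frac1\tau\Big)\Theta_q(\tau),\qquad \Theta_q=\sum_{s\ge1}\Delta_sQ^{s^2}, \tag{23}$$

with $Q=e^{-\beta^2/4\tau}$. The infinite-volume model corresponds to $P=1$.

The weight is $\Theta_q=\frac12\sum_{a\ne b}[\vartheta(q^{ab})-\vartheta(q_c^{ab})]$, where by Jacobi's triple product

$$\vartheta(x)=\prod_{n\ge1}(1-Q^{2n})\big(1+Q^{4n-2}+2Q^{2n-1}\cos2\pi x\big).$$

Each factor is a positive, increasing, affine function of $\cos2\pi x$. Thus $\vartheta$ is a completely monotonic function of the squared chord length $2-2\cos2\pi x$. Among $N$ points on a circle, the regular polygon minimizes every pair energy of this kind [17]. Hence $\Theta_q\ge0$.

Both $P(\tau)-P(M^{-2})$ and $\tau^{-1}-M^2$ change sign from positive to negative at $\tau=M^{-2}$. Equation (23) can therefore be written as

$$\begin{aligned}
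\mathcal F(q)-\mathcal F(q_c)={}&P(M^{-2})\big(M^2T^2V_2-T^4V_4\big)\\
&-\int_0^\infty\frac{d\tau}{8\pi^2\tau^2}\big|P(\tau)-P(M^{-2})\big|\Big|M^2-\frac1\tau\Big|\Theta_q .
\end{aligned}\tag{24}$$

Let $T\ge T_d$, and choose a sequence $q_n$ with $V_4/V_2\to c_N$. After division by $V_2$, the first line has a non-positive limit. By Eq. (4) we can pass to a subsequence along which every $\Delta_s/V_2$ converges, and the limits are not all zero. Then $\Theta_{q_n}/V_2$ tends to a continuous non-negative function that does not vanish identically. Fatou's lemma gives

$$\limsup_{n\to\infty}\frac{\mathcal F(q_n)-\mathcal F(q_c)}{V_2(q_n)}<0 . \tag{25}$$

The system is thus deconfined for all $T\ge T_d$. Since the set of confining temperatures is closed, $T_c<T_d$.

#### 2. $SU(2)$ with rotation

Near $q_c$ we have $\mathcal F(q)-\mathcal F(q_c)=4\pi^2\mathcal K\,\xi^2+O(\xi^4)$, with $\mathcal K=\sum_s(-1)^{s+1}s^2f(s\beta)$. For $N=2$ the sequence in Eq. (25) tends to $q_c$. Hence $\mathcal K<0$ when $\Omega=0$ and $M^2=c_2T^2$.

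Insert $K_0(kt)=\int_0^\infty dp\,e^{-\omega t}/\omega$ and $kK_1(kt)=\int_0^\infty dp\,e^{-\omega t}$, with $\omega=\sqrt{k^2+p^2}$. Summing over $s$ gives

$$\mathcal K=-\frac T{4\pi}\sum_{m,l}\psi_{ml}\sum_{j=m\pm1}\int_0^\infty\frac{dp}x\big(2x+M^2\beta^2\partial_x\big)U,\qquad U=\frac{1+XY}{(X+Y)^2}. \tag{26}$$

Here $x=\beta\omega$, $X=\cosh x$ and $Y=\cosh(j\beta\Omega)$. Causality ensures $1\le Y<X$.

Since $U=\sum_\pm[2+2\cosh(x\pm j\beta\Omega)]^{-1}$, we have $\partial_xU<0$. For $T\ge T_d$, replacing $M^2\beta^2$ by $c_2$ can therefore only increase $\mathcal K$. It remains to show that $(2x+c_2\partial_x)U$ increases with $Y$, for then $\mathcal K$ is bounded above by its negative value at $\Omega=0$.

With $S=X^2-XY-2\ge-2$, differentiation gives

$$(X+Y)^3\,\partial_Y(2x+c_2\partial_x)U=2xS+c_2\sinh x\Big[2X-Y-\frac{3S}{X+Y}\Big]. \tag{27}$$

If $S\le0$, this is at least $-4x+c_2\sinh x>0$. If $S>0$, divide by $S$. The result increases with $Y$, because $\partial_Y[(2X-Y)/S]=(X^2+2)/S^2$. It is thus bounded below by its value at $Y=1$, which is

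$$2x-c_2\tanh\frac x2\;\frac{X-5}{X-2},\qquad X>2 .$$

This is positive for $X\le5$. On the ranges $5\le X\le8$, $8\le X\le14$ and $X\ge14$, the fraction is at most $\frac12$, $\frac34$ and $1$, while $2x$ exceeds $4$, $5$ and $6.6$, respectively. Since $c_2<6.6$, the expression is positive throughout.

Hence $q_c$ is unstable for all $T\ge T_d$, and $T_c<T_d$. This covers the whole range explored numerically for $SU(2)$ with a constant mass in Ref. [9].

### C. The case of a thin cylinder

Finally, we consider $\rho=0$ with a constant mass and $M\mathcal R\to0$. We again set $\mathcal R=1$, and write $\kappa=\kappa_{0,1}\approx2.405$. All estimates are at fixed $N$ and uniform in $0\le\Omega\le1$.

Only $m=0$ contributes on the axis, so

$$f(t)=\cosh(\Omega t)\,\phi(t)\,[M^2-\nu(t)],$$

where $\phi=f_0|_{\Omega=0}$ and $\nu=f_1/f_0$ are independent of $\Omega$. At large $t$ the lowest mode dominates. Up to relative errors $O(1/t)$, we have $\phi\propto t^{-1/2}e^{-\kappa t}$, $\nu=2\kappa/t$ and $\nu'=-2\kappa/t^2$. Define $\beta_0=1/T_0\simeq2\kappa/M^2$ by $\nu(\beta_0)=M^2$. This temperature depends on neither $N$ nor $\Omega$.

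At $q=0$ all $\Delta_s$ are non-negative, so $D_1/D_0$ is positive and continuous in $\beta$. It diverges as $\beta\to0$ by Eq. (18), and equals $\nu(\beta)[1+O(e^{-(\kappa-1)\beta})]$ at large $\beta$. For small $M$ it therefore exceeds $M^2$ whenever $\beta\le\beta_0-1$, and the system is deconfined there.

In the window $|\beta-\beta_0|\le1$ we write

$$\frac{\mathcal F(q)-\mathcal F(q_c)}{M^2\phi(\beta)\cosh\beta\Omega}=-z|u_1|^2+\sum_{s\ge2}w_s\Delta_s, \tag{28}$$

where $z=\nu(\beta)/M^2-1=(T/T_0-1)[1+O(1/\beta_0)]$ and, uniformly in $s$,

$$w_s=\frac{s-1}{s^{3/2}}\,e^{-(s-1)\kappa\beta}\,\frac{\cosh s\beta\Omega}{\cosh\beta\Omega}\,\big[1+O(1/\beta_0)\big]. \tag{29}$$

The last bracket does not depend on $\Omega$. The weights are positive and strongly ordered, $w_{s+1}/w_s=O(e^{-(\kappa-1)\beta_0})$. Their derivatives are

$$\partial_\Omega w_s=\chi_sw_s,\qquad \chi_s=\beta(s\tanh s\beta\Omega-\tanh\beta\Omega). \tag{30}$$

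For $\Omega>0$, $\chi_s$ increases with $s$ and satisfies $0<\chi_2\le\chi_s\le s^2\chi_2$.

Configurations with $u_1\ne0$ are dense, so the system is confined exactly when

$$z\le Z\equiv\inf_{u_1\ne0}\Sigma(q),\qquad \Sigma(q)=\sum_{s\ge2}w_s\frac{\Delta_s}{|u_1|^2}. \tag{31}$$

Applying Eq. (4) to the terms with $s\ge N$ gives

$$\Sigma(q)\ge\frac12\sum_{s=2}^{N-1}w_s\frac{|u_s|^2}{|u_1|^2}-Cw_N,\qquad \Sigma(0)\le Cw_2. \tag{32}$$

Thus $Z$ is exponentially small, and $T_c$ lies inside the window and satisfies $z=Z$. At fixed $M$, Eq. (32) also lets us restrict the infimum to a set on which all $|u_s/u_1|$ with $s<N$ are bounded. On that set $\Sigma$ is uniformly smooth in $\beta$ and $\Omega$, so $Z$ is continuous. Consequently, if $Z$ is strictly monotonic in $\Omega$ throughout the window, $T_c$ is strictly monotonic in the same direction.

By Eq. (32), the sign of $Z$ depends on whether $u_2,\dots,u_{N-1}$ can be made small relative to $u_1$. Suppose that $N\ge3$ and that these ratios tend to zero along a sequence. Equation (4) then gives $|\delta|\le C|u_1|$. The sequence cannot approach $q_c$, because Eq. (5) would imply $|u_{N-1}/u_1|\to N-1$. Every limit point therefore satisfies

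$$u_1\ne0,\qquad u_2=\dots=u_{N-1}=0. \tag{33}$$

For such a matrix, Newton's identities give $e_n=u_1^n/n!$ for the elementary symmetric functions of the eigenvalues with $n<N$. In $SU(N)$ we also have $e_{N-n}=\bar e_n$. Comparing the two resulting expressions for $|e_{n+1}/e_n|$ gives

$$|u_1|^2=(n+1)(N-n),\qquad 1\le n\le N-2. \tag{34}$$

The conditions for $n=1$ and $n=2$ agree only if $N=4$. Hence Eq. (33) has no solution for $N\ge5$.

It does have solutions for $N=3$ and $N=4$, with eigenvalues $(1,e^{\pm i\pi/3})$ and $(e^{\pm i\pi/12},e^{\pm5i\pi/12})$. For every solution $|u_1|^2=2(N-1)$, and the last Newton identity gives $|u_N|=\big|N-|u_1|^2\big|=N-2$. It follows that $\Delta_N/|u_1|^2=-2$.

#### 1. $N\ge5$

Since Eq. (33) has no solution, $\sum_{s=2}^{N-1}|u_s|^2\ge c|u_1|^2$. By Eq. (4), the terms with $s\ge N$ are then negligible in both $\Sigma$ and $\partial_\Omega\Sigma$. For all $q$ we obtain

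$$\Sigma\ge c\,w_{N-1},\qquad \partial_\Omega\Sigma\ge c\,\chi_2w_{N-1}.$$

For sufficiently small $M\mathcal R$, the on-axis $T_c$ therefore exceeds $T_0$ and **increases strictly with $\Omega$**.

#### 2. $N\le4$

For $N=2$ we have $\Delta_2/|u_1|^2=|u_1|^2-4$, so $Z=-4w_2[1+o(1)]$.

For $N=3,4$, the matrices above give $\Sigma=-2w_N[1+o(1)]$. Conversely, Eq. (32) forces every $q$ with $\Sigma\le0$ to approach the solutions of Eq. (33) as $M\to0$. Hence $Z=-2w_N[1+o(1)]$, and near the infimum the terms with $s\ne N$ contribute $o(w_N)$ in absolute value.

In all three cases, Eq. (30) gives $\partial_\Omega\Sigma=\chi_NZ[1+o(1)]<0$ near the infimum. Thus $Z$, and with it $T_c$, **decreases strictly with $\Omega$**. Restoring $\mathcal R$, we find

$$\frac{T_c}{T_0}-1=-A_N\,e^{-(N-1)\kappa/(\mathcal RT_0)}\,\frac{\cosh(N\Omega/T_0)}{\cosh(\Omega/T_0)}\,[1+o(1)], \tag{35}$$

with $T_0\simeq M^2\mathcal R/(2\kappa)$, $A_2=\sqrt2$, $A_3=4/(3\sqrt3)$ and $A_4=3/4$.

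Equation (35) identifies a mechanism for the difference between two and three colors. On the axis, rotation only reweights the windings $s$ relative to one another. For $SU(2)$ the second winding shifts the transition. For $SU(3)$ the competing vacuum has ${\rm Tr}\,L^2\to0$, so the shift starts at the third winding and carries an extra factor of order $e^{-(\kappa/\mathcal R-\Omega)/T_0}$. This agrees qualitatively with the nearly flat $SU(3)$ curve of Ref. [9], although $\mathcal R=1/T_d$ is outside the asymptotic regime.

## V. Summary and outlook

We have shown that the rotating matrix model reduces to the static one under $T\to\gamma T$ and $M^2\to M^2-\Xi$, apart from a wall term that is screened by the background field. This leads to Eq. (20), which gives the local deconfining temperature in a wide cylinder with exponential accuracy, for every $SU(N)$ and every causal angular velocity.

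For arbitrary radius, we proved that the wall lowers $T_c$ for all $N$, and that $T_c<T_d$ persists under rotation for $SU(2)$. On the axis of a thin cylinder, the response to rotation changes sign between $N=4$ and $N=5$. The decrease with $\Omega$ found numerically for two and three colors is therefore not a general property of the constant-mass model. The increase for $N\ge5$ is exponentially small and does not explain the lattice data.

We have not computed the prefactor of the error in Eq. (20), and we do not claim that formula to be accurate at $\mathcal R=1/T_d$ or next to the wall. Monotonicity at intermediate radii remains unproved, as does $T_c<T_d$ for rotating systems with $N\ge3$ at such radii.

All our statements concern the model of Eq. (1), which is truncated at order $M^2$ and neglects gradients of the background field. Gradient terms can enter at the same order as $\Xi$. Since Eq. (15) removes the mode sums, it is a convenient starting point for including them.
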